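\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper, margin=0.9in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{question}[definition]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ES}{ES}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Bock}{Bock}
\DeclareMathOperator{\Ann}{Ann}
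\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\RG}{\mathsf{R}\Gamma}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\Qb}{\overline{\QQ}_p}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fx}{\mathfrak{x}}
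\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\exprod}{\bigwedge\nolimits}
\newcommand{\bidual}{\bigcap\nolimits}

\begin{document}

\title[Euler systems for an arbitrary $p$-adic representation]{When is every Euler system basic?\\ A criterion for arbitrary $p$-adic representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer, for every admissible pair, Daoud's question of whether all Euler systems of the natural rank are basic. The representation need not be semisimple, and we assume nothing about its image, the weak Leopoldt conjecture or $\mu$-invariants. The answer is affirmative if and only if the representation is `controllable', in a sense borrowed from linear control theory, and certain local polynomials take unit values. For controllable representations over maximal orders we determine the module of Euler systems. For all other representations we show that it is not finitely generated. Neither condition is determined by the semisimplification, and the local polynomials can be proper multiples of the usual Euler factors. We illustrate this with semi-abelian varieties and Kummer extensions.
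\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Burns and Sano \cite{bs} attach to a $p$-adic representation $T$ a cyclic module $\ES^b$ of `basic' Euler systems, built from determinants of Galois cohomology. Refining a question of theirs, Daoud \cite{daoud} asked whether this is always the full module $\ES_r$ of Euler systems of the same rank. Assuming the weak Leopoldt conjecture and the vanishing of $\mu$-invariants, he translated the question into divisibilities of characteristic ideals \cite[Thm.~1.10]{daoud}. He then treated certain twists of $\ZZ_p(1)$ over $\QQ$ \cite[Thm.~1.11]{daoud}.

Other results for the multiplicative group are due to Sakamoto \cite{sakamoto} and to Bullach, Burns, Daoud and Seo \cite{bbds}. Bullach and Burns \cite{bb} relate Euler systems to determinants without hypotheses on $\mu$-invariants. The strongest general structure theorem that we know is that of Sakamoto and Kurihara \cite[Thm.~1.1]{sk}. They prove that $\ES_r$ is free of rank one and that $\ES^b=F_T\cdot\ES_r$, where $F_T$ is a product of usual Euler factors. Their hypotheses include either those of Rubin's Euler system bounds together with the vanishing of a $\mu$-invariant, or those of Mazur and Rubin together with irreducibility. (They also allow multiple $\ZZ_p$-extensions, which we do not consider.) For residually absolutely irreducible $T$, Xu \cite{xu} has proved the $\mu$-part of the Euler system bound without a big image hypothesis.

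In this article we give a necessary and sufficient condition that is valid for every pair allowed in Daoud's question. Two new phenomena occur when $T$ is not semisimple. First, finite generation of $\ES_r$ depends on the extension classes inside $T$. For a non-split extension of an elliptic curve by the norm one torus of an imaginary quadratic field, the module is free of rank one. For an extension by two copies of that torus it is not finitely generated. Second, even when $\ES_r$ is free, the factor that relates it to $\ES^b$ can be a proper multiple of $F_T$.

\subsection{Notation and set-up}

\subsubsection{Arithmetic}
We fix an odd prime $p$, a number field $K$, and a finite set $S$ of places of $K$ containing the archimedean and $p$-adic places. Let $K_S$ be the maximal extension of $K$ unramified outside $S$, with Galois group $G_{K,S}$. For a finite place $v$ we write $G_v\supseteq I_v$ for decomposition and inertia groups, and $\Fr_v\in G_v$ for a lift of arithmetic Frobenius. For an archimedean place $w$ we put $e_w=1$ if $w$ is complex, and $e_w=(1-c_w)/2$ if $w$ is real with complex conjugation $c_w$. For a finite abelian extension $E/K$ we put $\cG_E=\Gal(E/K)$ and $S(E)=S\cup S_{\mathrm{ram}}(E/K)$. The maximal $p$-extension of $K$ in the ray class field modulo a prime $\fq$ is denoted $K(\fq)$.

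Let $\cB$ be a finite product of finite extensions of $\QQ_p$, with maximal order $\cM$, and let $\cR\subseteq\cM$ be a Gorenstein order. Let $T$ be a finitely generated free $\cR$-module with a continuous action $\rho$ of $G_{K,S}$. The \emph{components} of $T$ are the representations $V=T\otimes_\cR\Qb$ given by the $\QQ_p$-algebra maps $\cB\to\Qb$. For a subquotient $U$ of a component we put $r(U)=\sum_{w\mid\infty}\dim e_wU$. The Euler polynomial $P_v\in\cM[x]$ is defined on components by
\[
P_v(x)=\det(1-x\Fr_v^{-1}\mid V^*(1)^{I_v})=\det(1-x\Fr_v\mid V(-1)_{I_v}).
\]
It lies in $\cR[x]$ if $v\notin S$. For $E\subseteq E'$ we put $P_{E'/E}=\prod_{v\in S(E')\setminus S(E)}P_v(\Fr_v^{-1})$.

\subsubsection{Homological algebra}
Let $S\subseteq\Sigma\subseteq\Sigma'$ be finite sets of places and let $M$ be a pro-$p$ module over $G_{K,\Sigma}$. By purity there is an exact triangle, natural in $M$,
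\begin{equation}\label{purity}
\RG(G_{K,\Sigma},M)\to\RG(G_{K,\Sigma'},M)\to\bigoplus_{v\in\Sigma'\setminus\Sigma}\big[M(-1)\xrightarrow{1-\Fr_v}M(-1)\big].
\end{equation}
Two-term complexes are always placed in degrees one and two.

\subsubsection{Algebra}
A \emph{coefficient ring} is an $\cR$-algebra $O$ that is either the ring of integers of a finite extension of $\QQ_p$ or a finite field. We write $F$ for its fraction field and $\cA_O$ for the image of $O[G_K]$ in $\End_O(T\otimes_\cR O)$. For a commutative $O$-algebra $B$ we put
\[
T_B=T\otimes_\cR B,\qquad \cA_B=\cA_O\otimes_OB,\qquad Y_B=\bigoplus_{w\mid\infty}e_w\cA_B.
\]
Thus $Y_B$ is a projective right $\cA_B$-module. Unless stated otherwise, an $\cA_B$-module is a finitely generated left module. If $f$ is a map of right modules and $M$ is a left module, then $f_M$ denotes $f\otimes M$. We write $\Fitt$ for the initial Fitting ideal.

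\subsection{Statement of the question and main results}

\subsubsection{Admissible pairs}
Let $\cK/K$ be an abelian pro-$p$ extension. The pair $(T,\cK)$ is \emph{admissible} if:
\begin{enumerate}
\item the $\cR$-module $\bigoplus_{w\mid\infty}e_wT$ is free of rank $r\geq1$;
\item $H^0(K,T/pT)=0$;
\item $\cK$ contains $K(\fq)$ for all but finitely many $\fq$;
\item $\cK=\cK'K_\infty$, where $\cK'/K$ is unramified at $S$, and $K_\infty/K$ is a $\ZZ_p$-extension, disjoint from the Hilbert class field, in which no finite place splits completely.
\end{enumerate}
These are \cite[Hyp.~1.3, 1.4]{daoud}; condition (2) is equivalent to $(\mathrm H_2)$ and $(\mathrm H_3)$ there, because $\cK/K$ is pro-$p$. We assume throughout that $(T,\cK)$ is admissible.

Put $\Gamma=\Gal(K_\infty/K)$, $\cG=\Gal(\cK/K)=\Gal(\cK'/K)\times\Gamma$ and $\Lambda=\cR[[\cG]]$. Let $S_0$ be the set of finite places in $S$ that are unramified in $\cK$. The factor of Sakamoto and Kurihara is $F_T=\prod_{v\in S_0}P_v(\Fr_v^{-1})$.

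\subsubsection{Modules of Euler systems}
An Euler system of rank $r$ is a family of elements $\eta_E$ of the exterior biduals $\bidual^r_{\cR[\cG_E]}H^1(\cO_{E,S(E)},T)$, indexed by the finite extensions $E$ of $K$ in $\cK$, such that $\mathrm{cores}_{E'/E}\,\eta_{E'}=P_{E'/E}\,\eta_E$. These form a $\Lambda$-module $\ES_r(T,\cK)$. The submodule $\ES^b(T,\cK)$ of basic systems is recalled in \S\ref{setup}.

\begin{question}[{\cite[Question 1.8]{daoud}}]\label{question}
Does $\ES_r(T,\cK)$ equal $\ES^b(T,\cK)$?
\end{question}

\subsubsection{Two invariants}
Let $V$ be a component of $T$ and let $\cA$ be the image of $\Qb[G_K]$ in $\End(V)$.

\begin{definition}
We call $V$ \emph{controllable} if there are elements $a$ and $(b_w)_{w\mid\infty}$ of $\cA$ such that
\[
V=\sum_{w\mid\infty}\ \sum_{j\geq0}a^jb_we_wV.
\]
We call $T$ controllable if all its components are controllable.
\end{definition}

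If $K$ has a complex place, then every $V$ is controllable. In general $V$ is controllable if every composition factor $U$ has $r(U)\geq1$ (Lemma \ref{controllable-lemma}), and it is not controllable if it has a non-zero quotient $U$ with $r(U)=0$. Both converses fail (Proposition \ref{semiabelian}).

\begin{definition}
For $v\in S_0$, let $J_v$ be the right ideal of $\cA[x]$ generated by the elements $1-\chi_{\mathrm{cyc}}(\tau)^{-1}\rho(\tau)$ for $\tau\in I_v$ and by $1-x\chi_{\mathrm{cyc}}(\Fr_v)^{-1}\rho(\Fr_v)$. Let $\fe_v(x)$ be the greatest common divisor of the maximal minors of all the maps
\[
(a,(b_w)_w):V[x]\oplus\bigoplus_{w\mid\infty}e_wV[x]\to V[x]\qquad(a,b_w\in J_v),
\]
normalised by $\fe_v(0)=1$.
\end{definition}

As $V$ varies, these polynomials define a multiple $\fe_v\in\cM[x]$ of $P_v$ (see \S\ref{local-section}). We put
\[
\fe=\prod_{v\in S_0}\fe_v(\Fr_v^{-1})\in\cM[[\cG]].
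\]

\subsubsection{The main results}
The number in parentheses indicates where each result is proved.

\begin{theorem}[\ref{answer}]\label{main}
Question \ref{question} has an affirmative answer if and only if $T$ is controllable and $\fe_v(1)\in\cM^\times$ for every $v\in S_0$.
\end{theorem}

In particular, the answer does not depend on the choice of lattice. The next two theorems describe what happens when it is negative.

\begin{theorem}[\ref{faithful}, \ref{structure}]
The $\Lambda$-module $\ES^b(T,\cK)$ is always free of rank one. If $T$ is controllable and $\cR=\cM$, then
\[
\fe\cdot\ES_r(T,\cK)=\fa\cdot\ES^b(T,\cK)
\]
for the ideal $\fa$ defined in \eqref{ideal-a}. One has $\fa=\Lambda$, so that $\ES_r(T,\cK)$ is free of rank one, if $G_\cK$ acts non-trivially on every composition factor of every component, or if $\fe_v=P_v$ for all $v\in S_0$.
\end{theorem}

\begin{theorem}[\ref{infinite}]
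If $T$ is not controllable, then $\ES_r(T,\cK)$ is not finitely generated over $\Lambda$.
\end{theorem}

In the last case we construct arbitrarily large independent families of Euler systems, but we do not classify all systems. Over fields with a complex place the result is especially simple.

\begin{corollary}[\ref{classical}]
Suppose that $\cR=\cM$, that $K$ is not totally real, and that every $p$-adic place ramifies in $K_\infty$. Then for every admissible pair the module $\ES_r(T,\cK)$ is free of rank one, and $\ES^b(T,\cK)=F_T\cdot\ES_r(T,\cK)$.
\end{corollary}

\subsubsection{The method}
We represent Galois cohomology by a matrix with entries in the non-commutative algebra generated by $G_K$, and we deform this matrix by twisting with limits of tamely ramified characters. The central result, Theorem \ref{versality}, says that such deformations are versal. This reduces the question to one about minors of a generic matrix, which is solved in \S\ref{algebra-section}.

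Several of our tools are due to others. Galois cohomology patched along sequences of primes was developed by Sweeting \cite{sweeting}; see also \cite{lz,angurel}. The use of patched tame characters, and the evaluation of their Bockstein maps at commutators, come from a manuscript of OpenAI and from work of Fan and Wan, as described and generalised by Xu \cite[\S\S1.5, 1.7]{xu}. That places ramified in $K_\infty$ contribute only in codimension two is observed in \cite[Lem.~3.6]{sk}. Lemma \ref{controllable-lemma} uses the controllability test of Hautus \cite{hautus}, and generic presentations of algebras are studied by Derksen and Fei \cite{df}.

\section{Generic presentations}\label{algebra-section}

\subsection{Controllability}

Let $V$ and $\cA$ be as above, put $Y=\bigoplus_we_w\cA$, and consider the affine space
\[
\UU_m=\Hom_\cA(\cA^m\oplus Y,\cA^m).
\]
We write its elements as matrices $f=(a,b)$ with $a\in M_m(\cA)$. For an $\cA$-module $M$, let $Z_m(M)\subseteq\UU_m$ be the closed set on which $f_M$ is not surjective.

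Split off the first row of $f$ and the first column of $a$. On the open set where the block $a_{22}\in M_{m-1}(\cA)$ is invertible, define the Schur complement
\begin{equation}\label{schur}
\mathrm{sc}(f)=(a_{11}-a_{12}a_{22}^{-1}a_{21},\ b_1-a_{12}a_{22}^{-1}b_2)\in\UU_1.
\end{equation}
Then $\coker\mathrm{sc}(f)\cong\coker f$. Adjoining an identity block gives a section of $\mathrm{sc}$.

\begin{lemma}\label{controllable-lemma}
If $V$ is controllable, then $Z_m(V)$ has codimension at least two for every $m$. Otherwise $V$ has a composition factor $U$ with $r(U)=0$ such that, for every $m$, the polynomial $\det f_U$ on $\UU_m$ divides all maximal minors of $f_V$.
\end{lemma}

\begin{proof}
The set $Z_m(V)$ lies in the union of the $Z_m(U)$, where $U$ runs over the composition factors of $V$. Since $\cA$ surjects onto $\End(U)$, the linear map $f\mapsto f_U$ is onto the space of all matrices with $m\dim U$ rows and $m\dim U+r(U)$ columns. Hence $Z_m(U)$ is irreducible of codimension $r(U)+1$. If $r(U)=0$, it is defined by the irreducible polynomial $\det f_U$. So $Z_m(V)$ has codimension one exactly when it contains some $Z_m(U)$ with $r(U)=0$.

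The set $\mathrm{sc}^{-1}(Z_1(U))$ is non-empty and open in $Z_m(U)$, hence dense. Thus $Z_m(U)\subseteq Z_m(V)$ if and only if $Z_1(U)\subseteq Z_1(V)$. It remains to show that $V$ is controllable if and only if $Z_1(V)$ has codimension at least two.

For $(a,b)\in\UU_1$, the quotient $V/\sum a^jb_we_wV$ vanishes if and only if $a$ has no eigenvalue on it. This says that the line $\{(a-t,b):t\in\Qb\}$ misses $Z_1(V)$. If $Z_1(V)$ has codimension at least two, such a line exists by a count of dimensions. If $Z_1(V)\supseteq Z_1(U)$ with $r(U)=0$, then every such line meets $Z_1(V)$, at the eigenvalues of $a$ on $U$.
\end{proof}

\subsection{The local polynomials}\label{local-section}

\begin{lemma}\label{local-lemma}
The polynomial $\fe_v$ is a multiple of $P_v$ and a divisor of $\det(1-x\Fr_v\mid V(-1))$. It equals $P_v$ in each of the following cases:
\begin{enumerate}
\item $V$ is semisimple;
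\item $I_v$ acts semisimply on $V$;
\item $v\nmid p$ and $K$ has a complex place.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\phi=\chi_{\mathrm{cyc}}(\Fr_v)^{-1}\rho(\Fr_v)$. The cokernel of each map $(a,b)$ surjects onto $V[x]/J_vV[x]$, whose Fitting ideal is $(P_v)$. This gives the first divisibility, and the choice $a=1-x\phi$ gives the second. For equality it suffices to find $(a,b)$ with image $J_vV[x]$.

In case (1), $\cA[x]$ is a product of matrix rings over a principal ideal domain, so we can take $a$ to generate $J_v$. In case (2), take $a=1-x\phi e$, where $e\in\cA$ is the $I_v$-equivariant projector onto $V(-1)^{I_v}$. In case (3), $\rho(I_v)$ has a finite normal subgroup of order prime to $p$ with procyclic quotient. Let $e$ be the idempotent of this subgroup and let $\tau$ generate the quotient. Take $a=1-x\phi$, and $b_w=1-e\rho(\tau)$ at a complex place.
\end{proof}

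Now let $O$ be a coefficient ring, and define $J_v\subseteq\cA_F[x]$ by the same generators. It is free over $F[x]$. By the Cayley--Hamilton theorem it contains the non-zero scalar $\det(1-x\Fr_v\mid T_F(-1))$.

Suppose that $F$ has characteristic zero, and regard the minors defining $\fe_v$ as polynomial functions on the free $F[x]$-module $J_v\oplus\bigoplus_wJ_ve_w$. Since $F$ is infinite, their values and their coefficients generate the same ideal. So $\fe_v$ is defined over $F$ and generates the ideal of coefficients. By Lemma \ref{local-lemma} it lies in $O[x]$. This justifies the assertion that $\fe_v\in\cM[x]$.

\subsection{Presentations with local conditions}\label{H-section}

Let $D$ be a regular local $F$-algebra, and for $v\in S_0$ let $x_v\in D$ be transcendental over $F$. The map $F[x]\to D$ sending $x$ to $x_v$ is flat, so $J_{v,D}=J_v\otimes_{F[x]}D$ is a right ideal of $\cA_D$. For $m>|S_0|$ put
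\[
P^1=\cA_D^m\oplus Y_D,\qquad P^2=\cA_D^m,\qquad
\cN=\bigoplus_{v\in S_0}J_{v,D}\oplus\cA_D^{m-|S_0|}\subseteq P^2,\qquad \HH_m=\Hom_{\cA_D}(P^1,\cN).
\]
Then $\HH_m$ is a free $D$-module. Let $D[\HH_m]$ be its ring of polynomial functions. Let $\fI_m\subseteq D[\HH_m]$ be the ideal of maximal minors of $f_{T_D}$, where $f:P^1\to P^2$ is the universal element of $\HH_m$. This ideal is non-zero, because $\cN$ and $P^2$ agree over the fraction field of $D$.

\begin{lemma}\label{gcd-lemma}
Suppose that $F$ has characteristic zero, and put $\fe_D=\prod_{v\in S_0}\fe_v(x_v)$.
\begin{enumerate}
\item The ideal $\fI_m$ is divisible by $\fe_D$.
\item Suppose that $T$ is controllable and that $J_{v,D}\neq\cA_D$ for at most one $v$. Then $\fe_D^{-1}\fI_m$ lies in no prime ideal of height at most one.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $D$ be a discrete valuation ring with $J_{v,D}\neq\cA_D$ for at most one $v$. We claim that the valuation of $\fI_m$ at the generic point of the special fibre is the valuation of $\fe_D$.

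On $\Hom(\cA_D\oplus Y_D,J_{v,D})$ the coefficients of the minors generate $\fe_v(x_v)D$. In particular $\fe_v(x_v)$ is a unit if $J_{v,D}=\cA_D$, since the matrix $(1,0)$ has a unit minor. For the same reason the claim holds if there is no exceptional place. Otherwise let the exceptional place $v_0$ index the first row. The other rows are unconstrained, so \eqref{schur} is defined at the generic point of the special fibre. Since $J_{v_0,D}$ is a right ideal, $\mathrm{sc}$ takes values in $\Hom(\cA_D\oplus Y_D,J_{v_0,D})$, and its section maps this module into $\HH_m$. Both maps preserve cokernels, hence ideals of maximal minors. This proves the claim.

For (1), make the same construction over the polynomial ring $F[x_v:v\in S_0]$ in independent variables. The claim applies to its localisation at each irreducible factor of each $\fe_v(x_v)$. This gives the divisibility over that ring, and (1) follows by base change.

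For (2), a prime of $D[\HH_m]$ of height at most one either meets $D$ in zero or is generated by a height one prime of $D$. The first possibility is excluded by Lemma \ref{controllable-lemma}, and the second by the claim.
\end{proof}

\section{Tame deformations of Galois cohomology}

All our assertions decompose according to the local factors of $\cR$, so from now on $\cR$ is local. Let $\Omega$ be the set of finite extensions of $K$ in $\cK'$. For $E\in\Omega$ put $\Lambda_E=\cR[\cG_E][[\Gamma]]$.

\subsection{Levels}

Fix a non-principal ultrafilter on $\NN$. The symbol $\lim$ and the words `almost all $n$' refer to it. Put $\bG=G_K^\NN$; it contains $G_K$ as the constant sequences.

\begin{definition}
A \emph{tame character} is a sequence $\psi$ of characters $\psi_n:\Gal(\cK'/K)\to\ZZ/p^{j_n}$ with $\lim j_n=\infty$, almost all of which are ramified at one or two primes and are surjective on inertia at these primes. It defines a homomorphism $\psi:\bG\to\ZZ_p$.

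A \emph{level} $\cQ=(E;\psi^1,\dots,\psi^g)$ consists of $E\in\Omega$ and $g\geq0$ tame characters whose sets of ramified primes are, for almost all $n$, disjoint from each other and from $S(E)$.
\end{definition}

Let $E[n]$ be the compositum of $E$ and the fields cut out by the $\psi^i_n$. Its Galois group is the product of their Galois groups. Put
\[
\Delta=\Gamma\times\ZZ_p^g,\qquad\Lambda_\cQ=\cR[\cG_E][[\Delta]],\qquad\Pi=G_{K,S}\times\cG_E\times\ZZ_p^g.
\]
The rings $\Lambda_{E[n]}$ are quotients of $\Lambda_\cQ$ by ideals that tend to zero. Hence every sequence of elements of these rings has a limit in the compact ring $\Lambda_\cQ$.

Taking limits also defines a homomorphism $\bG\to\Pi$, whose kernel we denote by $\bN$. Let $\Psi:\Pi\to\Lambda_\cQ^\times$ be the inverse of the tautological character. We call an element of $\bG$ \emph{small} if its image in $G_{K,S}$ is trivial. Small elements are central in $\Pi$.

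The set $\Sigma$ of \emph{places of $\cQ$} consists of the finite places in $S(E)$, viewed as constant sequences, and the one or two sequences of ramified primes of each $\psi^i$. Each $v=(v_n)\in\Sigma$ has a decomposition group $\bG_v=\prod_nG_{v_n}$.

To construct tame characters, fix a generator of $\ZZ_p(1)$. For $h\in G_{K(\mu_{p^j})}$, write $\langle h,a\rangle=h(a^{1/p^j})/a^{1/p^j}\in\ZZ/p^j$ for the Kummer pairing, globally and locally. For a finite set $\Sigma^+$ of places, let $\Sel_j(\Sigma^+)\subseteq K^\times/K^{\times p^j}$ be the finite group of classes whose valuations outside $\Sigma^+$ are divisible by $p^j$. Put
\[
L_j(\Sigma^+)=K\big(\mu_{p^j},\Sel_j(\Sigma^+)^{1/p^j}\big).
\]
This extension is unramified outside $S\cup\Sigma^+$.

\begin{lemma}\label{cft}
Let $\fq,\fq'\notin S\cup\Sigma^+$ be distinct primes whose Frobenius elements $h,h'$ fix $L_j(\varnothing)$.
\begin{enumerate}
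\item If $h$ fixes $L_j(\Sigma^+)$, there is a character $\Gal(K(\fq)/K)\to\ZZ/p^j$ that is trivial on $G_v$ for $v\in\Sigma^+$ and induces $\langle h,-\rangle$ on the local units at $\fq$.
\item If $h$ and $h'$ agree on $L_j(\Sigma^+)$, there is a character $\Gal(K(\fq)K(\fq')/K)\to\ZZ/p^j$ that is trivial on $G_v$ for $v\in\Sigma^+$ and induces $-\langle h,-\rangle$ and $\langle h',-\rangle$ on the local units at $\fq$ and $\fq'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conditions prescribe a character on the open group of id\`eles that are units at the finite places outside $\Sigma^+$. If such an id\`ele is the product of $a\in K^\times$ and a $p^j$-th power, then $a\in\Sel_j(\Sigma^+)$, and by hypothesis the character vanishes on it. So the character extends to the id\`ele class group modulo $p^j$-th powers. In (1) the extension has conductor $\fq$. In (2) it differs by an unramified character from the difference of two characters given by (1) with $\Sigma^+=\varnothing$.
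\end{proof}

These characters are surjective on inertia. Whenever we apply Chebotarev's theorem, we avoid the finitely many $\fq$ with $K(\fq)\not\subseteq\cK'$.

\subsection{Presentations of cohomology}\label{points}

Fix a level $\cQ$ and an $\cR$-algebra map $\chi:\cR[\cG_E]\to O$ to a coefficient ring. It makes $A=O[[\Delta]]$ a $\Lambda_\cQ$-algebra. The group $\Pi$ acts on each $\cA_A$-module $M$ through $\rho\Psi$. Appendix \ref{appendix} defines the patched complexes $C^\bullet(M)$, $C_v^\bullet(M)$ and $C_c^\bullet(M)$, with cohomology $H^i(M)$, $H^i_v(M)$ and $H^i_c(M)$. For $\gamma\in\bG_v$, Proposition \ref{patched}(2) and the Cayley--Hamilton theorem show that
\begin{equation}\label{annihilator}
\delta(\gamma):=\det(1-\gamma\mid T_A(-1))\quad\text{annihilates }H^2_v(\cA_A).
\end{equation}
If $\gamma$ has non-trivial image in $\Delta$, then $\delta(\gamma)\neq0$, since that image is transcendental over $F$.

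A \emph{point} is a prime $\fx$ of $A$ with $\dim A/\fx=1$ and $\fx\cap O=0$. Every non-maximal prime that meets $O$ in zero is an intersection of points. Given a point, put $D=A_\fx$ and let $k$ be its residue field, which is a local field. We use the notation of \S\ref{H-section} with $x_v=\Psi(\Fr_v)$. These elements are transcendental because $v$ does not split completely in $K_\infty$. For $v\in S_0$ we have $H^2_v(\cA_D)=\cA_D/J_{v,D}$.

Some $p$-adic place ramifies in $K_\infty$, so $S_0\neq\Sigma$. Proposition \ref{patched}(2) therefore shows that for every $M$ the map
\begin{equation}\label{localisation}
H^2(M)\to\bigoplus_{v\in S_0}H^2_v(M)
\end{equation}
is surjective.

\begin{proposition}\label{presentation}
Suppose that $H^0$ vanishes on all $\cA_k$-modules. Then for some $m$ there are $f\in\HH_m$ and a map of complexes of right $\cA_D$-modules $\iota:[P^1\xrightarrow{f}P^2]\to C^\bullet(\cA_D)$ such that:
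\begin{enumerate}
\item for every $\cA_D$-module $M$, the map $\iota_M$ is a quasi-isomorphism to $C^\bullet(M)$;
\item the induced map $P^2\to\bigoplus_{v\in S_0}\cA_D/J_{v,D}$ is the natural projection with kernel $\cN$.
\end{enumerate}
\end{proposition}

\begin{proof}
The functors $C^i$ are exact and $H^3$ vanishes, so the terms of $\tau_{\leq2}C^\bullet$ are exact functors. Hence $\tau_{\leq2}C^\bullet(\cA_D)$ is a complex of flat right modules whose tensor product with $M$ is $\tau_{\leq2}C^\bullet(M)$. Its cohomology is finitely generated. It therefore has a resolution $Q^0\to Q^1\to Q^2$ by finitely generated projective modules.

By hypothesis $Q^0\to Q^1$ is injective modulo the Jacobson radical of the semilocal ring $\cA_D$, so it splits. We may thus assume that $Q^0=0$, and also that $Q^2$ is free. By Proposition \ref{patched}(3), the tensor products of $Q^1$ and of $Q^2\oplus Y_D$ with any simple module have the same dimension. So these projective modules are isomorphic modulo the radical, hence isomorphic.

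By \eqref{localisation}, the map $\pi:Q^2\to\bigoplus_v\cA_D/J_{v,D}$ is surjective. Let $\pi_0$ be the natural projection from $\cA_D^{|S_0|}$ to the same module. Each of $\pi,\pi_0$ factors through the other. So $(0,\pi)$, $(\pi_0,\pi)$ and $(\pi_0,0)$ differ by automorphisms of $\cA_D^{|S_0|}\oplus Q^2$. Adding the identity map of $\cA_D^{|S_0|}$ to the complex and changing basis gives (2), which forces $f\in\HH_m$.
\end{proof}

\subsection{Bockstein classes}\label{bock-section}

Fix a point $\fx$ and a small element $\sigma\in\bG$ such that the image $u$ of $\Psi(\sigma)$ in $k$ is not $1$. Then $u^2\neq1$, since $u$ is a principal unit and $p$ is odd. If $M$ is an $\cA_k$-module, then $\sigma$ acts as $u$ on $M$ and as $u^{-1}$ on $M^*(1)$. Comparing the values of a cocycle at $\sigma\gamma$ and $\gamma\sigma$ shows that
\begin{equation}\label{sah}
\text{a $1$-cocycle with values in $M$ or $M^*(1)$ that vanishes on $\bN$ is a coboundary.}
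\end{equation}

We call a tame character $\psi$ \emph{adapted} if it can be adjoined to $\cQ$, vanishes on $\bG_v$ for all $v\in\Sigma$, and has ramified primes whose Frobenius sequences lie in $\sigma\bN$. By \eqref{purity}, allowing cochains to ramify at these primes does not change $H^i(M)$ for an $\cA_D$-module $M$. The same holds for $H^i_c(M)$, where we continue to impose local conditions only at $\Sigma$. For a $1$-cocycle $c$ we may therefore define
\[
\Bock_\psi(c)=[(\psi\cup c,0)]\in H^2_c(M).
\]
This depends only on the class of $c$. For $v\in\Sigma$, let $\partial_vc\in H^2_c(M)$ be the class of $(0,c|_v)$.

\begin{proposition}\label{bockstein}
Let $M$ be an $\cA_k$-module and $c$ a $1$-cocycle such that $c(\bN)$ spans $M$. Then there are adapted characters $\varphi^1,\dots,\varphi^s$ with disjoint ramification such that the classes $\Bock_{\varphi^i}(c)$ and $\partial_vc$, for $v\in\Sigma$, span $H^2_c(M)$.
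\end{proposition}

\begin{proof}
Let $d$ be a cocycle representing a non-zero class of $H^1(M^*(1))$ that is orthogonal to every $\partial_vc$. This means that $\inv_v(c\cup d)=0$ for $v\in\Sigma$. By Proposition \ref{patched}(4), it suffices to find an adapted $\psi$ with $\langle\Bock_\psi(c),d\rangle\neq0$ that avoids finitely many given sequences of primes. Changing $d$ by a coboundary, we may assume that $d(\sigma)=0$. After scaling, $c$ and $d$ take values in dual stable lattices $M_0$ and $M_0^*(1)$. Let $\cO_k$ be the valuation ring of $k$ and $\varpi$ a uniformiser.

\emph{Step 1: a commutator.} There are $g_1,g_2\in\bN$ with
\[
\epsilon:=\langle c(g_1),d(g_2)\rangle-\langle c(g_2),d(g_1)\rangle\neq0.
\]
Indeed, conjugating $g_1$ by $\sigma$ multiplies the first term by $u$ and the second by $u^{-1}$. If the difference always vanished, then both terms would vanish. Then $d(\bN)=0$, contrary to \eqref{sah}. Put $g_0=g_1g_2g_1^{-1}g_2^{-1}$.

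\emph{Step 2: the character.} We choose integers $j_n$ with $\lim j_n=\infty$, and cocycles $c_n,d_n$ of $G_{K,S(E[n])}$ with values modulo $\varpi^{j_n}$ that represent $c,d$ modulo each fixed power of $\varpi$. We require that for almost all $n$:
\begin{itemize}
\item $c_n\cup d_n$ has local invariant zero at every place in $S(E[n])$;
\item $d_n(\sigma_n)=0$, and $\sigma_n$ fixes $L_{j_n}(\varnothing)$;
\item $g_{1,n}$ and $g_{2,n}$ act trivially on $M_0/\varpi^{j_n}$ and on $\mu_{p^{j_n}}$.
\end{itemize}
For any fixed exponent these conditions hold for almost all $n$, so a diagonal argument gives such a choice.

Outside $S(E[n])$ the cocycle $c_n\cup d_n$ is unramified, so all its local invariants vanish. By the Hasse principle for the Brauer group, $c_n\cup d_n=\partial\varepsilon_n$ for a continuous cochain $\varepsilon_n:G_K\to(\cO_k/\varpi^{j_n})(1)$. It factors through $G_{K,\Sigma_n^+}$ for some finite set $\Sigma_n^+\supseteq S(E[n])$. Explicitly,
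\[
\varepsilon_n(\gamma\gamma')=\varepsilon_n(\gamma)+\gamma\varepsilon_n(\gamma')-\langle c_n(\gamma),\gamma d_n(\gamma')\rangle.
\]
Both $c_n$ and $d_n$ vanish at $g_{0,n}$. Applying the formula to $\sigma g_0$ and to $g_1g_2=g_0g_2g_1$ gives
\begin{equation}\label{commutator}
\lim\big(\varepsilon_n(\sigma_ng_{0,n})-\varepsilon_n(\sigma_n)\big)=\lim\varepsilon_n(g_{0,n})=-\epsilon.
\end{equation}

Take a finite Galois extension of $K$ through whose group $c_n,d_n,\varepsilon_n$ factor, and which contains $E[n]$, $L_{j_n}(\Sigma_n^+)$ and the $n$-th term of an exhaustion of $K_S$. By Chebotarev's theorem there are distinct primes $\fq_n,\fq'_n$, outside any given finite set, whose Frobenius elements $h_n,h_n'$ agree on this field with $\sigma_n,\sigma_ng_{0,n}$. The commutator $g_{0,n}$ fixes $L_{j_n}(\Sigma_n^+)$, which is abelian over $K(\mu_{p^{j_n}})$. So Lemma \ref{cft}(2) gives characters $\psi_n$, and they form an adapted character $\psi$. Note that $d_n$ vanishes identically on the decomposition groups at $\fq_n$ and $\fq'_n$.

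\emph{Step 3: the pairing.} For some $e\geq0$ there is an $M_0$-valued $1$-cochain $b$, possibly ramified at the new primes, such that $\beta=\varpi^e\psi\cup c+\partial b$ is unramified outside $\Sigma$. The pair $(\beta,(b|_v)_v)$ represents $\varpi^e\Bock_\psi(c)$. Choose $\upsilon\in C^2(\cO_k(1))$ with $\partial\upsilon=\beta\cup d$.

Work modulo a fixed power of $\varpi$, and choose representing sequences. For almost all $n$,
\[
\xi_n=b_n\cup d_n-\varpi^e\psi_n\cup\varepsilon_n-\upsilon_n
\]
is a $2$-cocycle of $G_K$, so the sum of its local invariants is zero. We compute them.
\begin{itemize}
\item At places in $S(E[n])$ the character $\psi_n$ is trivial. By \eqref{pairing}, these invariants add up to $\varpi^e\langle\Bock_\psi(c),d\rangle$.
\item At any other place apart from $\fq_n$ and $\fq_n'$, either $\psi_n$ is trivial or both $\psi_n$ and $\varepsilon_n$ are unramified. So $\xi_n$ is unramified and its invariant is zero.
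\item At $\fq_n$ and $\fq_n'$ we have $d_n=0$, so $\upsilon_n$ and $\varepsilon_n$ restrict to unramified cocycles. Only the middle term of $\xi_n$ contributes. Unramified classes with coefficients in roots of unity are Kummer classes of units. Local reciprocity and Lemma \ref{cft}(2) then show that the two invariants add up to $\pm\varpi^e(\varepsilon_n(h_n')-\varepsilon_n(h_n))$, with a universal sign.
\end{itemize}
By \eqref{commutator} we conclude that $\langle\Bock_\psi(c),d\rangle=\pm\epsilon\neq0$.
\end{proof}

\subsection{Versality}

If $\cQ'$ is obtained by adjoining $\varphi^1,\dots,\varphi^s$ to $\cQ$, we mark its objects with a prime. We write $A'=A[[t_1,\dots,t_s]]$, where $\Psi'=\Psi\prod_i(1+t_i)^{\varphi^i}$.

\begin{theorem}\label{versality}
Let $\fx$ and $\sigma$ be as in \S\ref{bock-section}. Suppose that $H^2_v(\cA_D)=0$ for all $v\in\Sigma$, with at most one exception, which lies in $S_0$. Then there are a level $\cQ'$ obtained from $\cQ$ by adjoining $s$ adapted characters, a power series ring $\widetilde D=D[[t_1,\dots,t_s,\dots,t_{s'}]]$, and a flat homomorphism of $D$-algebras $D[\HH_m]\to\widetilde D$, for some $m$, such that
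\[
\Fitt_{A'}\big(H^2(T_{A'})\big)\widetilde D=\fI_m\widetilde D.
\]
Here $H^2$ is taken at level $\cQ'$.
\end{theorem}

\begin{proof}
Since $\Psi(\sigma)-1\in D^\times$, the functors $H^0$ and $H^3_c$ vanish on $\cA_D$-modules. So Proposition \ref{presentation} applies, and $H^2_c$ is right exact.

\emph{Step 1: the characters.} For any presentation $f$, the functor $H^1$ on $\cA_k$-modules is represented by $M=\coker(f^*)\otimes_Dk$, where $f^*$ is the $\cA_D$-linear dual of $f$. Let $c$ be a cocycle representing the universal class in $H^1(M)$. The span $M_1$ of $c(\bN)$ is stable under $G_K$, so it is a submodule. By \eqref{sah} the image of $c$ in $H^1(M/M_1)$ is zero. Hence the projection $M\to M/M_1$ is zero, and $M_1=M$. Adjoin to $\cQ$ the characters given by Proposition \ref{bockstein}.

\emph{Step 2: the first order terms.} Let $D'$ be the localisation of $A'$ at the point $(\fx,t_1,\dots,t_s)$. Adapted characters do not change the elements $x_v$. So Proposition \ref{presentation} at level $\cQ'$ gives $f'\in\HH_m\otimes_DD'$ and a map $\iota'$. Modulo $(t_1,\dots,t_s)^2$, write
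\[
f'=f+\sum t_i\beta_i,\qquad\iota'=\iota+\sum t_i\kappa_i.
\]
Then $f$ is a presentation over $D$, and we use it to describe $M$. To the same order, the differential on cochains is $\partial+\sum t_i\,\varphi^i\cup-$. Since $\iota'$ is a map of complexes,
\begin{equation}\label{first-order}
\varphi^i\cup\iota^1+\partial\kappa_i^1=\iota^2\beta_i+\kappa_i^2f,\qquad
\varphi^i\cup\iota^2+\partial\kappa_i^2=0.
\end{equation}

For $v\in\Sigma$ the second equation shows that $\kappa_i^2|_v$ takes values in cocycles. Their classes vanish: for $v\in S_0$ this follows from Proposition \ref{presentation}(2), because the natural projection does not involve the $t_i$, and for the other places $H^2_v=0$. So $\kappa_i^2|_v=\partial h_{i,v}$ for a linear map $h_{i,v}:P^2\to C^1_v(\cA_D)$. By the first equation,
\[
\widetilde\beta_i=\big(\iota^2\beta_i,\ (\kappa^1_i|_v-h_{i,v}f)_v\big)
\]
maps $P^1$ to the cocycles in $C^2_c(\cA_D)$. It thus defines an element of $H^2_c(\cA_D)\otimes(P^1)^*$, and hence of $H^2_c(\cA_D)\otimes M=H^2_c(M)$.

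The canonical element $y\in P^1\otimes M$ satisfies $fy=0$, and $\iota^1y$ represents $c$. So by \eqref{first-order} the element just defined is the class of
\[
\big(\varphi^i\cup\iota^1y+\partial\kappa^1_iy,\ (\kappa_i^1y|_v)_v\big),
\]
which is $\Bock_{\varphi^i}(c)$.

\emph{Step 3: generation.} The image of $H^2_c(\cA_D)$ in $H^2(\cA_D)$ is $\cN/fP^1$. We obtain a surjection
\[
H^2_c(M)\to(\cN/fP^1)\otimes M=\frac{\HH_m}{f\circ\End(P^1)+\Hom(P^2,\cN)\circ f}\otimes_Dk.
\]
By Step 2 it sends $\Bock_{\varphi^i}(c)$ to $\beta_i$. It also kills every $\partial_vc$. Indeed, if $v$ is not exceptional then $H^1_v$ is right exact, so $c|_v$ comes from $H^1_v(\cA_D)\otimes M$, and $H^1_v(\cA_D)$ maps to zero in $\cN/fP^1$. The exceptional place is then covered by the relation $\sum_v\partial_vc=0$.

By Proposition \ref{bockstein} and Nakayama's lemma, the $D$-module $\HH_m$ is generated by the $\beta_i$, by $f\circ\End(P^1)$ and by $\Hom(P^2,\cN)\circ f$.

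\emph{Step 4: flatness.} Let $\mu$ and $\nu$ be linear combinations of $D$-module generators of $\End(P^1)$ and of $\Hom(P^2,\cN)$ whose coefficients are distinct new variables $t_{s+1},\dots,t_{s'}$. Put
\[
\widetilde f=(1+\nu)f'(1+\mu)\in\HH_m\otimes_D\widetilde D.
\]
This element defines a map $D[\HH_m]\to\widetilde D$. Since $\widetilde f$ and $f'$ have isomorphic cokernels over $\widetilde D$, the asserted equality of ideals holds.

By Step 3, the linear part of $\widetilde f-f$ is a surjection $D^{s'}\to\HH_m$. So the coordinates of $\widetilde f-f$ form part of a system of formal variables for $\widetilde D$ over $D$. Hence the map is flat.
\end{proof}

\section{Iwasawa theory of Euler systems}

\subsection{Iwasawa theoretic set-up}\label{setup}

Let $E\in\Omega$. The ring $\Lambda_E$ is reduced and Cohen--Macaulay. It has a unique height one prime containing $p$, and this prime contains all the minimal primes. The same is true of $\Lambda_\cQ$. A polynomial in $\Fr_v^{-1}$ with constant term $1$ lies outside this prime, because $\Fr_v$ has non-trivial image in $\Gamma$. In particular, $P_{E'/E}$ is a non-zero-divisor on $\Lambda_E$ and on each $\Lambda_E/p^j$.

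For a map $h:Q^1\to Q^2$ of finitely generated free modules, put
\[
\cH(h)=\ker\big(\exprod^rQ^1\to Q^2\otimes\exprod^{r-1}Q^1\big)=\big(\exprod^r\coker h^*\big)^*.
\]
Over a Gorenstein ring this is $\bidual^r\ker h$, compatibly with base change \cite[Prop.~2.1(1)]{sk}. Suppose that the rank of $Q^1$ exceeds that of $Q^2$ by $r$. Contracting a basis of $\det Q^1$ by all the rows of $h$ then gives an element $\theta(h)\in\cH(h)$. Up to sign, its coordinates are the maximal minors of $h$.

Since $H^0(K,T/pT)=0$, the complex $\RG(G_{K,S(E)},T\otimes_\cR\Lambda_E)$ is represented by such a map $h_E$. Its cohomology is the Iwasawa cohomology of $T$ over $EK_\infty$. Put
\[
X_E=\coker h_E^*,\qquad\cF_E=\Fitt_{\Lambda_E}\big(H^2_{\mathrm{Iw}}(\cO_{E,S(E)},T)\big).
\]
For $E\subseteq E'$, the triangle \eqref{purity} gives a surjection $X_{E'}\to X_E$. We denote the resulting projections by a bar.

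Pass to the limit along $K_\infty$, as in \cite[Lem.~3.3, 3.4]{daoud}. An Euler system is then the same as a family of linear maps $\eta_E:\exprod^rX_E\to\Lambda_E$, for $E\in\Omega$, such that
\begin{equation}\label{norm}
\overline{\eta_{E'}(\Phi)}=P_{E'/E}\cdot\eta_E(\overline\Phi)\qquad\big(\Phi\in\exprod^rX_{E'}\big).
\end{equation}
The module of vertical determinantal systems is free of rank one \cite[Prop.~2.10]{bs}, and $\ES^b(T,\cK)$ is its image. Let $z$ be the image of a basis. By construction $z_E$ is a unit multiple of $\theta(h_E)$, so
\[
\ES^b(T,\cK)=\Lambda z\qquad\text{and}\qquad\operatorname{im}z_E=\cF_E.
\]

Given $\eta\in\ES_r(T,\cK)$, let $\cW_E\subseteq\Lambda_E^2$ be the image of $(z_E,\eta_E)$. For a level $\cQ$, let $\cW_\cQ\subseteq\Lambda_\cQ^2$ be the module of limits of sequences of elements of the $\cW_{E[n]}$. Define $\cF_\cQ$ in the same way; it is the first projection of $\cW_\cQ$. Taking limits also gives a ring homomorphism $\Lambda\to\Lambda_\cQ$. If $\cQ'$ is obtained from $\cQ$ by enlarging $E$ or adjoining characters, let $P_{\cQ'/\cQ}\in\Lambda_\cQ$ be the limit of the corresponding Euler factors.

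\begin{lemma}\label{W-lemma}\leavevmode
\begin{enumerate}
\item The image of $\cW_{\cQ'}$ in $\Lambda_\cQ^2$ is $P_{\cQ'/\cQ}\cW_\cQ$.
\item If $(\alpha,\beta)$ and $(\alpha',\beta')$ lie in $\cW_\cQ$, then $\alpha\beta'=\alpha'\beta$.
\item For $A$ as in \S\ref{points}, one has $\cF_\cQ A=\Fitt_A(H^2(T_A))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) is the limit of \eqref{norm}. At a minimal prime of $\Lambda_{E[n]}$, either $z_{E[n]}$ vanishes or $\exprod^rX_{E[n]}$ has dimension one. This proves (2) for the fields $E[n]$, and hence in the limit. For (3), recall that $H^2$ and Fitting ideals commute with base change. Modulo an open ideal $\mathfrak b$ of $A$, both sides therefore equal the Fitting ideal of $H^2(G_{K,S(E[n])},T_{A/\mathfrak b})$ for almost all $n$.
\end{proof}

\subsection{Good levels}

\begin{lemma}\label{good}
Let $E\in\Omega$, and let $\sigma\in G_K$ act trivially on $K_S$. There is a level $\cQ=(E;\psi^1,\dots,\psi^g)$ with the following properties.
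\begin{enumerate}
\item[(G1)] $\chi(P_{\cQ/E})\neq0$ for every $\chi:\cR[\cG_E]\to\Qb$ with $\chi(\sigma)\neq1$.
\item[(G2)] The images in $\ZZ_p^g$ of the elements $\Fr_v$, for finite $v\in S$, are linearly independent.
\item[(G3)] $\cF_\cQ$ is not contained in the height one prime of $\Lambda_\cQ$ above $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of the map from $K^\times/p^n$ to $K(\mu_{p^\infty})^\times/p^n$ is killed by $w_K=|\mu_{p^\infty}(K)|$. By Kummer theory, for each finite $v\in S$ there are therefore elements $g_{v,n}\in G_{K(\mu_{p^\infty})}$ such that
\[
\langle g_{v,n},-\rangle=w_K\ord_v\quad\text{on }\Sel_n(S).
\]
Put $g_v=\lim g_{v,n}\in G_K$. Choose $N\geq1$ such that each $g_v^N$ is so close to $1$ that
\[
\chi\big(\det(1-\sigma g_v^N\mid T(-1)\otimes\Lambda_E)\big)\neq0
\]
for the finitely many $\chi$ in (G1).

Choose distinct primes $\fq_{v,n}\notin S(E)$ whose Frobenius elements agree with $\sigma g_{v,n}^N$ on $EL_n(S)$ and on the $n$-th term of an exhaustion of $K_S$. These elements fix $L_n(\varnothing)$. So Lemma \ref{cft}(1) gives tame characters $\psi^v$, and the resulting level satisfies (G1). Apply global reciprocity to a generator of a power of a prime $v'\in S$. This shows that $\psi^v(\Fr_{v'})$ is $\pm Nw_K$ if $v'=v$ and is zero otherwise. Thus (G2) holds.

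For (G3), let $O$ be the residue field of $\cR[\cG_E]$. Let $\tau$ be a sequence of inertia elements at $\fq_{v,n}$, for one $v$, with $\psi^v(\tau)=1$. Then $\sigma\tau$ is small and $\Psi(\sigma\tau)\neq1$ in $A$. The decomposition group of every place of the level has non-trivial image in $\Delta$. By \eqref{annihilator} there is thus a point at which $\Psi(\sigma\tau)\neq1$ and all the local groups $H^2$ vanish.

Apply Theorem \ref{versality} at this point to $\sigma\tau$. A flat map from a domain to a non-zero ring is injective, so $\cF_{\cQ'}A'\neq0$ by Lemma \ref{W-lemma}(3). This is (G3) for $\cQ'$. Property (G2) persists. So does (G1), since each new prime contributes the factor $(1-\sigma^{-1})^{\operatorname{rank}T}$ to $P_{\cQ'/E}$.
\end{proof}

\begin{corollary}\label{faithful}
The $\Lambda$-module $\ES^b(T,\cK)$ is free of rank one.
\end{corollary}

\begin{proof}
Suppose that $\lambda z=0$. Given $E$, take $\cQ$ as in Lemma \ref{good} with $\sigma=1$. Then $\lambda\cF_\cQ=0$, and $\cF_\cQ$ contains a non-zero-divisor by (G3). So $\lambda$ vanishes in $\Lambda_\cQ$, and hence in $\Lambda_E$.
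\end{proof}

\subsection{Controllable representations}

\begin{theorem}\label{upper}
Suppose that $T$ is controllable, and let $\fn\in\Lambda$ be divisible by $\fe$ in $\cM[[\cG]]$. Then $\fn\cdot\ES_r(T,\cK)\subseteq\ES^b(T,\cK)$.
\end{theorem}

\begin{proof}
Fix an Euler system $\eta$. In the first two steps we also fix $E\in\Omega$ and an inertia element $\sigma$, at a prime outside $S$, whose image in $\cG_E$ is non-trivial. Let $\cQ$ be given by Lemma \ref{good}.

\emph{Step 1.} Let $\chi:\cR[\cG_E]\to O$ be a map to a coefficient ring of characteristic zero with $\chi(\sigma)\neq1$. Let $\fP$ be a height one prime of $A$ with $p\notin\fP$. We claim that
\begin{equation}\label{no-pole}
\fe\beta\in\alpha A_\fP\qquad\text{for all }(\alpha,\beta)\in\cW_\cQ.
\end{equation}
By Lemma \ref{W-lemma}(1) we may shrink $E$ so that $\chi$ is faithful on $\cG_E$. This preserves (G2), and it preserves (G1) for this $\chi$. We determine the places $v$ for which $H^2_v(\cA_A)_\fP$ can be non-zero.
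\begin{itemize}
\item If $v\in S(E)\setminus S$, an inertia element acts by a non-trivial root of unity. So the module vanishes.
\item If $v$ ramifies in $\psi^i$, then $H^2_v(\cA_A)$ is killed by $\gamma_i-1$, where $\gamma_i$ generates the $i$-th factor of $\ZZ_p^g$. It is also killed by $\delta(\Fr_v)$, which by (G1) is prime to $\gamma_i-1$. So the module vanishes.
\item If $v\in S$ and the module is non-zero, then by \eqref{annihilator} the image of $G_v$ in $\Delta$ is algebraic over $F$ modulo $\fP$.
\end{itemize}
Two independent elements of $\Delta$ cannot both be algebraic modulo $\fP$. Otherwise they would generate a group $\Delta_0\cong\ZZ_p^2$ for which $\fP\cap O[[\Delta_0]]$ has height two, whereas $A$ is flat over $O[[\Delta_0]]$. By (G2), there is therefore at most one place with $H^2_v(\cA_A)_\fP\neq0$. Its inertia group has trivial image in $\Gamma$, so it lies in $S_0$.

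Choose a point $\fx\supseteq\fP$ outside the supports of the other modules $H^2_v(\cA_A)$, and apply Theorem \ref{versality}. By Lemma \ref{gcd-lemma}, Lemma \ref{W-lemma}(3) and flatness, $\fe$ is a greatest common divisor of $\cF_{\cQ'}\widetilde D$ in the regular local ring $\widetilde D$. By Lemma \ref{W-lemma}(2) there is an element $\lambda$ of its fraction field with $\beta=\lambda\alpha$ for all $(\alpha,\beta)\in\cW_{\cQ'}$. Since $\lambda\cF_{\cQ'}\subseteq\widetilde D$, we have $\lambda\fe\in\widetilde D$. Hence $\fe\beta\in\alpha\widetilde D$ on $\cW_{\cQ'}$.

Now set all the $t_i$ equal to zero. The factor $P_{\cQ'/\cQ}$ is a power of $1-\chi(\sigma)^{-1}$, which is a unit of $D$. So Lemma \ref{W-lemma}(1) gives \eqref{no-pole}.

\emph{Step 2.} Let $N_\sigma$ be the sum of the elements of $\langle\sigma\rangle\subseteq\cG_E$. We claim that there is $\nu\in\Lambda_E$ such that
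\begin{equation}\label{mod-norm}
\fn\beta\equiv\nu\alpha\pmod{N_\sigma\Lambda_E}\qquad\text{for all }(\alpha,\beta)\in\cW_E.
\end{equation}
The ring $B=\Lambda_\cQ/(N_\sigma)$ is Cohen--Macaulay, and $B[1/p]$ is a product of rings $A[1/p]$ as in Step 1. By (G3) there is $(\alpha_0,\beta_0)\in\cW_\cQ$ with $\alpha_0$ outside the height one prime above $p$. Then $\alpha_0$ is a non-zero-divisor of $B$, and the associated primes of $B/\alpha_0$ have height one and do not contain $p$.

By Step 1, $\fn\beta_0=\nu\alpha_0$ for some $\nu\in B$. By Lemma \ref{W-lemma}(2), $\fn\beta=\nu\alpha$ in $B$ for all $(\alpha,\beta)\in\cW_\cQ$. Project to $\Lambda_E/(N_\sigma)$, where $P_{\cQ/E}$ is a non-zero-divisor by (G1). This gives \eqref{mod-norm}.

\emph{Step 3.} Let $E\in\Omega$ be arbitrary and let $j\geq1$. By Lemma \ref{cft}(1) there is a cyclic extension of $K$ of degree $p^j$ in $\cK'$ that is totally ramified at a prime $\fq\notin S(E)$ and unramified elsewhere. Apply Step 2 to its compositum with $E$, taking $\sigma$ to generate inertia at $\fq$.

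The image of $N_\sigma$ in $\Lambda_E$ is $p^j$, and the Euler factor at $\fq$ is a non-zero-divisor modulo $p^j$. So there is $\nu_j\in\Lambda_E$ such that $\fn\eta_E-\nu_jz_E$ takes values in $p^j\Lambda_E$. A limit point $\nu$ of the $\nu_j$ satisfies $\fn\eta_E=\nu z_E$.

The sets $\{\nu\in\Lambda:\fn\eta_E=\nu z_E\}$ are thus non-empty and compact. By \eqref{norm} they decrease as $E$ grows. Any $\nu$ in their intersection satisfies $\fn\eta=\nu z$.
\end{proof}

We next show that the factor $\fe$ is needed. Put $\cM_E=\cM[\cG_E][[\Gamma]]$. Let $H\in\Omega$ be the Hilbert $p$-class field of $K$, and define
\begin{equation}\label{ideal-a}
\fa=\{\lambda\in\Lambda:\lambda\cF_H\subseteq\fe\cM_H\}.
\end{equation}
This ideal contains the kernel of $\Lambda\to\Lambda_H$.

\begin{proposition}\label{lower}
For every $E\in\Omega$ one has $\fa\cF_E\subseteq\fe\cM_E$. Moreover, $\fa=\Lambda$ in each of the following cases:
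\begin{enumerate}
\item $G_\cK$ acts non-trivially on every composition factor of every component of $T$;
\item $\fe_v=P_v$ for all $v\in S_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The ring $\cM_E$ is Cohen--Macaulay, and $\fe$ lies in no height one prime containing $p$. So divisibility by $\fe$ can be tested at the points $\fx$ of the rings $A=O[[\Gamma]]$ attached to the maps $\chi:\cR[\cG_E]\to O$ of characteristic zero.

If $H^0$ vanishes on all $\cA_k$-modules, then Proposition \ref{presentation} and Lemma \ref{gcd-lemma}(1) give $\cF_ED\subseteq\fe D$. This applies if $\chi$ is ramified at some prime, since inertia at that prime acts by non-trivial scalars. It applies to every $\chi$ in case (1), since every simple $\cA$-module is a composition factor of $V$. In case (2) the inclusion holds for every $\chi$ by \eqref{localisation}, because $H^2_v(T_D)$ has Fitting ideal $P_v(x_v)D$. This proves the second assertion.

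For the first, it remains to treat unramified $\chi$. These factor through $\cG_{E\cap H}$. The image of $\cF_E$ in $\Lambda_{E\cap H}$ is contained in $\cF_{E\cap H}$, which is the image of $\cF_H$. So the required inclusion follows from the definition of $\fa$.
\end{proof}

\begin{theorem}\label{structure}
If $T$ is controllable and $\cR=\cM$, then multiplication by $\fe$ is an isomorphism from $\ES_r(T,\cK)$ to $\fa\cdot\ES^b(T,\cK)$. In particular, $\ES_r(T,\cK)\cong\fa$.
\end{theorem}

\begin{proof}
The element $\fe$ is a non-zero-divisor in each $\Lambda_E$. If $\eta$ is an Euler system, then $\fe\eta=\lambda z$ for some $\lambda$ by Theorem \ref{upper}, and evaluation at $H$ shows that $\lambda\in\fa$. Conversely, if $\lambda\in\fa$, then the maps $\fe^{-1}\lambda z_E$ take values in $\Lambda_E$ by Proposition \ref{lower}, and they satisfy \eqref{norm}. The last assertion follows from Corollary \ref{faithful}.
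\end{proof}

\subsection{Representations that are not controllable}

\begin{theorem}\label{infinite}
If $T$ is not controllable, then $\ES_r(T,\cK)$ is not finitely generated over $\Lambda$.
\end{theorem}

\begin{proof}
Choose a coefficient ring $O$ such that $V=T_O\otimes\Qb$ is not controllable and its composition factors are defined over $F$. Let $U$ be the factor given by Lemma \ref{controllable-lemma}, and write $V^{\mathrm{ss}}=U\oplus W$. Accordingly $P_v=P_v^UP_v^W$ for $v\notin S$. Fix an inertia element $\sigma$, at a prime $\fq_0\notin S$, with non-trivial image in $\cG$.

We shall prove that for every $N$ the module $(\sigma-1)\ES_r(T_O,\cK)$ contains $N+1$ elements that are linearly independent over $O[[\cG]]/\Ann(\sigma-1)$. This suffices. Indeed, multiplication by some power $p^e$ on $O$ factors through a finitely generated free $\cR$-module. If $\ES_r(T,\cK)$ were finitely generated, then by \eqref{norm} the module $p^e\ES_r(T_O,\cK)$ would lie in a submodule with some number $N$ of generators. But any $N+1$ elements of a module with $N$ generators over a non-zero commutative ring are dependent. From now on we assume that $\cR=O$.

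\emph{Step 1: a universal division.} On $\Hom(\cA_O^m\oplus Y_O,\cA_O^m)$, the polynomial $\det f_U$ has coefficients in $O$ and takes the value $1$ at $(1,0)$. By Lemma \ref{controllable-lemma} and Gauss's lemma, the vector
\[
\omega(f)=\theta(f_T)/\det f_U
\]
has coordinates that are polynomials over $O$. So it can be evaluated over any commutative $O$-algebra. It has the following properties.
\begin{enumerate}
\item[(a)] $\omega(f)\in\cH(f_T)$.
\item[(b)] An isomorphism between the complexes defined by $f$ and $f'$ takes $\omega(f)$ to a unit multiple of $\omega(f')$.
\item[(c)] If $f'=\left(\begin{smallmatrix}f&*\\0&a\end{smallmatrix}\right)$ with $a$ square, then $\omega(f')=\pm\det(a_W)\,\omega(f)$.
\end{enumerate}
These are polynomial identities. They follow by dividing the corresponding identities for $\theta(f_T)$ by those for $\det f_U$. In (b) the unit is a quotient of determinants of the two maps that make up the isomorphism.

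\emph{Step 2: a system with Euler factors $P^W_v$.} Fix $\gamma\in G_K$ with non-trivial image in $\Gamma$. For an $\cA_{\Lambda_E}$-module $M$, let $\widetilde C_E(M)$ be the mapping fibre of
\[
\RG(G_{K,S(E)},M)\to\RG(\widehat\ZZ,M),
\]
where $1\in\widehat\ZZ$ maps to $\gamma$. For every $M$ its cohomology lies in degrees one and two, and $\RG(\widehat\ZZ,-)$ has Euler characteristic zero on finite modules. As in the proof of Proposition \ref{presentation}, the complex $\widetilde C_E(\cA_{\Lambda_E})$ is therefore represented by a map
\[
f_E:\cA_{\Lambda_E}^m\oplus Y_{\Lambda_E}\to\cA_{\Lambda_E}^m.
\]

The ring $\cA_{\Lambda_E}$ is semiperfect. So a homotopy equivalence between two such representatives is induced by an isomorphism, after adding identity blocks. By (b) and (c), the cyclic module $\cL_E=\Lambda_E\,\omega(f_E)$ is independent of the representative.

For $E\subseteq E'$, the triangle \eqref{purity} shows that $f_{E'}\otimes\Lambda_E$ is equivalent to a matrix as in (c). In it $f=f_E$, and $a$ is diagonal with entries $1-(\chi_{\mathrm{cyc}}^{-1}\rho\Psi)(\Fr_v)$ for $v\in S(E')\setminus S(E)$. Thus corestriction, followed by division by the non-zero-divisor $P^W_{E'/E}$, is a surjection $\cL_{E'}\to\cL_E$. By compactness we can choose compatible generators.

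The natural maps $\widetilde C_E\to\RG(G_{K,S(E)},-)$ take these generators to linear maps $\omega_E:\exprod^rX_E\to\Lambda_E$. They satisfy \eqref{norm} with $P^W$ in place of $P$. At a minimal prime of $\Lambda_E$ the natural map is a quasi-isomorphism, by the choice of $\gamma$. If $\cF_E$ is non-zero there, then so is $\theta(f_{E,T})$, and hence so is $\omega_E$. As $\Lambda_E$ is reduced, we obtain
\begin{equation}\label{omega-faithful}
\Ann_{\Lambda_E}(\omega_E)\cdot\cF_E=0.
\end{equation}

\emph{Step 3: restoring the Euler factors.} We choose inductively distinct primes $\fl_n\notin S\cup\{\fq_0\}$, whose Frobenius elements converge to $\sigma$ in $G_K$, and characters $\varphi_n:\Gal(K(\fl_n)/K)\to\ZZ/p^n$. We require $\varphi_n$ to be surjective on inertia at $\fl_n$ and trivial on the decomposition groups of all the other $\fl_{n'}$. This is possible by Lemma \ref{cft}(1). Indeed, $\sigma$ fixes $L_n(\{\fl_1,\dots,\fl_{n-1}\})$ and the fields cut out by $\varphi_1,\dots,\varphi_{n-1}$, since these are unramified at $\fq_0$.

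Choose $\tau_n\in I_{\fl_n}$ with $\varphi_n(\tau_n)=1$. For each $v\notin S$ choose a Frobenius lift $\phi_v\in\cG$, subject to $\varphi_n(\phi_{\fl_n})=0$. For $0\leq j\leq N$ put
\[
\mu_v^{(j)}=\begin{cases}P^U_v(\phi_v^{-1})+\tau_n-1&\text{if }v=\fl_n\text{ and }n\equiv j\pmod{N+1},\\ P_v^U(\phi_v^{-1})&\text{otherwise,}\end{cases}
\qquad \mu_E^{(j)}=\prod_{v\in S(E)\setminus S}\mu_v^{(j)}.
\]
If $v$ is unramified in $E$, then $\mu_v^{(j)}$ has image $P_v^U(\Fr_v^{-1})$ in $\Lambda_E$. So $\eta^{(j)}_E=\mu_E^{(j)}\omega_E$ defines an Euler system $\eta^{(j)}$.

\emph{Step 4: independence.} Suppose that $(\sigma-1)\sum_i\lambda_i\eta^{(i)}=0$. Fix $j$, a field $E$, and a character $\chi$ of $\cG_E$ with $\chi(\sigma)\neq1$, with values in a finite extension $O'$ of $O$. We must show that $\chi(\lambda_j)=0$ in $O'[[\Gamma]]$.

Let $\cQ$ be given by Lemma \ref{good}. For $l\geq1$, the sequences $(\varphi_{(N+1)(n+l)+j})_n$ are tame characters with disjoint ramification, and all but finitely many of them can be adjoined to $\cQ$. Adjoin any number $s$ of them to obtain $\cQ'$. Their Euler factors specialise to powers of $1-\chi(\sigma)^{-1}$. So $\cF_{\cQ'}A'\neq0$, by (G3) and Lemma \ref{W-lemma}(1). By \eqref{omega-faithful} we obtain, in the limit,
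\[
\sum_i\lambda_i\mu^{(i)}_{\cQ'}=0\quad\text{in the domain }A'.
\]

Project away the group $\ZZ_p^g$ belonging to $\cQ$. The resulting ring is $O'[[\Gamma]][[y_1,\dots,y_s]]$, where the $1+y_l$ are the limits of the elements $\tau_n$ along the new sequences. Put $\pi=(1-\chi(\sigma)^{-1})^{\dim U}$, a non-unit of $O'$. By our choices, the new primes contribute the factor $\prod_l(\pi+y_l)$ to $\mu^{(j)}_{\cQ'}$, and the factor $\pi^s$ to $\mu^{(i)}_{\cQ'}$ for $i\neq j$.

The product $\prod_l(\pi+y_l)$ is prime to $\pi$. Hence $\pi^s$ divides the rest of the $j$-th term. Setting all $y_l=0$, we find that $\pi^s$ divides
\[
\chi(\lambda_j)\cdot\chi\big(\mu_E^{(j)}P^U_{\cQ/E}\big).
\]
The second factor does not depend on $s$. It is non-zero, by (G1) and because each $\chi(\mu_v^{(j)})$ is a non-constant polynomial in a non-trivial element of $\Gamma$. Since $s$ is arbitrary, $\chi(\lambda_j)=0$.
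\end{proof}

\subsection{The proof of Theorem \ref{main}}

\begin{theorem}\label{answer}
One has $\ES_r(T,\cK)=\ES^b(T,\cK)$ if and only if $T$ is controllable and $\fe_v(1)\in\cM^\times$ for every $v\in S_0$.
\end{theorem}

\begin{proof}
Suppose that both conditions hold. Then $\fe$ is a unit of $\cM[[\cG]]$, because $\cG$ is pro-$p$. So Theorem \ref{upper} applies with $\fn=1$. If $T$ is not controllable, then equality fails by Theorem \ref{infinite}.

Suppose finally that some $\fe_v(1)$ is not a unit. Then, on some component, $\fe_v$ has a root $\alpha$ that is a principal unit. Let $\sigma\in\cG$ be a non-trivial inertia element at a prime outside $S$, so that $\sigma-1\in\fa$. Choose $e$ with $p^e\cM\subseteq\cR$. By Proposition \ref{lower}, $p^e(\sigma-1)\fe^{-1}z$ is an Euler system.

If this system were equal to $\lambda z$, then Corollary \ref{faithful} would give $p^e(\sigma-1)=\fe\lambda$ in $\cM[[\cG]]$. Choose a character of $\Gal(\cK'/K)$ of finite order that is non-trivial on $\sigma$. Since $\Fr_v$ has non-trivial image in $\Gamma$, it extends to a continuous character of $\cG$ that sends $\Fr_v^{-1}$ to $\alpha$. On the chosen component this character kills $\fe$ but not $\sigma-1$, a contradiction.
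\end{proof}

\section{Applications to arithmetic}

\subsection{Cases with the usual Euler factors}

\begin{corollary}\label{classical}
Suppose that $\cR=\cM$ and that one of the following holds:
\begin{enumerate}
\item $K$ is not totally real and every $p$-adic place ramifies in $K_\infty$;
\item every composition factor $U$ of every component has $r(U)\geq1$, and each component is semisimple either under $G_K$ or under each $I_v$ with $v\in S_0$.
\end{enumerate}
Then $\ES_r(T,\cK)$ is free of rank one and $\ES^b(T,\cK)=F_T\cdot\ES_r(T,\cK)$.
\end{corollary}

\begin{proof}
By Lemmas \ref{controllable-lemma} and \ref{local-lemma}, $T$ is controllable and $\fe_v=P_v$ for all $v\in S_0$. Apply Proposition \ref{lower}(2) and Theorem \ref{structure}.
\end{proof}

\begin{example}
Let $K$ be totally real and let $T=O(1)\otimes\psi^{-1}$, where $\psi$ is any totally even character of finite order. Then $\ES_r(T,\cK)$ is free of rank one. All Euler systems are basic if and only if there is no $v\in S_0$ at which $\psi$ is unramified and $\psi(\Fr_v)$ has $p$-power order. For $K=\QQ$ and minimal $S$ this recovers \cite[Thm.~1.11]{daoud}. For larger $S$, that statement requires the same restriction on $S_0$.
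\end{example}

In the remaining examples $K=\QQ$, $\cR=\ZZ_p$, and $\cK'$ is the maximal abelian pro-$p$ extension unramified at $S$.

\subsection{Semi-abelian varieties}

Let $C/\QQ$ be an elliptic curve and let $p\geq5$ be such that $C[p]$ is irreducible. Let $L$ be an imaginary quadratic field, with quadratic character $\chi_L$. Take $m$ linearly independent points of $C(L)$ on which complex conjugation acts as $-1$. They define an extension of $C$ by $m$ copies of the norm one torus of $L$. Its Tate module fits into an exact sequence
\[
0\to(\ZZ_p(1)\otimes\chi_L)^m\to T\to T_p(C)\to0,
\]
whose classes are the Kummer classes of the points. The pair $(T,\cK)$ is admissible and $r=1$.

\begin{proposition}\label{semiabelian}
If $m=1$, then $\ES_1(T,\cK)$ is free of rank one, whereas for the split extension it is not finitely generated. If $m\geq2$, then $\ES_1(T,\cK)$ is not finitely generated, although $V=T\otimes\Qb$ has no non-zero quotient $U$ with $r(U)=0$.
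\end{proposition}

\begin{proof}
Let $V_1\subseteq V$ be the toric part. Then $r(V_1)=0$, and $V/V_1$ is irreducible with $r(V/V_1)=1$. The split extension has $V_1$ as a quotient, so it is not controllable.

Let $m=1$. The algebra $\cA$ surjects onto $\End(V_1)\times\End(V/V_1)$. The kernel is non-zero because $V$ is not split, so it is the whole of the simple bimodule $\Hom(V/V_1,V_1)$. Thus $\cA$ is the stabiliser of the line $V_1$. Choose a basis $y_1,y_2,y_3$ of $V$ with $y_1\in e_\infty V$ and $y_3\in V_1$. The map $y_1\mapsto y_2\mapsto y_3\mapsto0$ lies in $\cA$, so $V$ is controllable. Now Proposition \ref{lower}(1) and Theorem \ref{structure} apply.

Let $m\geq2$. Each $a\in\cA$ acts on $V_1$ by a scalar, so it has no cyclic vector in $V$. Since $e_\infty V$ is a line, $V$ is not controllable, and Theorem \ref{infinite} applies. A non-zero quotient with $r(U)=0$ would give a non-zero map $V\to\Qb(1)\otimes\chi_L$. This contradicts the independence of the Kummer classes.
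\end{proof}

\subsection{A Kummer extension}

Let $\varrho$ be the irreducible two-dimensional representation of $\Gal(\QQ(i,\sqrt[4]2)/\QQ)$ over $\ZZ_p$. It is odd. The field is totally ramified at $2$ and unramified at all other primes, and $73$ splits completely in it. Let $p\geq5$ with $p\neq73$. Let $T_0$ be the extension of $\ZZ_p$ by $\ZZ_p(1)$ given by the Kummer class of $73$. Put $T=\varrho\otimes T_0$ and $S=\{\infty,2,p,73\}$. The pair $(T,\cK)$ is admissible and $r=2$.

\begin{proposition}
In this example $F_T$ is a unit and $\ES_2(T,\cK)$ is free of rank one, but not every Euler system is basic.
\end{proposition}

\begin{proof}
We have $P_2=1$ and $P_{73}=(1-x/73)^2$. Since $p\nmid72$, the element $F_T$ is a unit. The composition factors $V_1=\varrho(1)$ and $V/V_1=\varrho$ both have $r=1$. So $T$ is controllable, and Proposition \ref{lower}(1) and Theorem \ref{structure} give freeness.

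At $x=1$ the generators of $J_{73}$ kill $V_1$. As $V_1$ is stable under $\cA$, so does every element of $J_{73}$. For $a,b\in J_{73}$, the map $(a,b)$ at $x=1$ therefore has rank at most
\[
\dim(V/V_1)+r(V/V_1)=3<\dim V.
\]
Hence $\fe_{73}(1)=0$, and Theorem \ref{answer} applies.
\end{proof}

\appendix

\section{Results on patched cohomology complexes}\label{appendix}

We collect the formal properties of patched cohomology that were used above; compare \cite{sweeting,lz,angurel}. Let $\cQ$ and $A$ be as in \S\ref{points}, and let $\fm$ be the maximal ideal of $A$. Let $M$ be a finitely generated $A$-module with a continuous linear action of $\Pi$.

If $M$ is finite, then $G_{K,S(E[n])}$ acts on it for almost all $n$. We define $C^\bullet(M)$ to be the ultraproduct of the complexes of continuous cochains $C^\bullet(G_{K,S(E[n])},M)$. By taking limits of values, we regard its elements as functions on powers of $\bG$. For general $M$ put $C^\bullet(M)=\varprojlim_jC^\bullet(M/\fm^jM)$.

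For $v\in\Sigma$, define $C^\bullet_v(M)$ in the same way from the groups $G_{v_n}$. Put
\[
C^i_c(M)=C^i(M)\oplus\bigoplus_{v\in\Sigma}C_v^{i-1}(M),\qquad
\partial\big(\beta,(\beta_v)_v\big)=\big(\partial\beta,(\beta|_v-\partial\beta_v)_v\big).
\]
Archimedean places play no role here, as $p$ is odd. For a localisation $D$ of $A$, the complexes of $M\otimes_AD$ are defined by tensoring with $D$.

\begin{proposition}\label{patched}\leavevmode
\begin{enumerate}
\item The three complexes are exact functors of $M$ and have finitely generated cohomology. The functors $H^i$ and $H^i_v$ vanish for $i\geq3$.
\item One has $H^2_v(M)=M(-1)_{\bG_v}$ and $H^3_c(M)=M(-1)_\bG$. There is an exact sequence
\[
H^2(M)\to\bigoplus_{v\in\Sigma}H^2_v(M)\to H^3_c(M)\to0,
\]
in which each summand maps to $H^3_c(M)$ by the natural surjection.
\end{enumerate}
Now let $k$ be the residue field of a point and let $M$ be an $\cA_k$-module.
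\begin{enumerate}
\item[(3)] One has $\sum_i(-1)^i\dim_kH^i(M)=-\sum_{w\mid\infty}\dim_ke_wM$.
\item[(4)] There is a perfect pairing $H^2_c(M)\times H^1(M^*(1))\to k$. It is given by
\begin{equation}\label{pairing}
\big\langle(\beta,(\beta_v)_v),d\big\rangle=\sum_{v\in\Sigma}\inv_v\big(\beta_v\cup d|_v-\upsilon|_v\big),
\end{equation}
where $\upsilon\in C^2(k(1))$ satisfies $\partial\upsilon=\beta\cup d$.
\end{enumerate}
\end{proposition}

\begin{proof}
For finite $M$, the orders of the cohomology groups are bounded independently of $n$. Indeed, by d\'evissage we may assume that $\ZZ_p^g$ acts trivially. The bound then follows from \eqref{purity} and the usual bounds for local cohomology, because $|S(E[n])|$ is bounded. So each patched group is finite and is isomorphic to the corresponding ordinary group for almost all $n$.

For finite modules, the patched groups therefore inherit cohomological dimension two, local duality, Tate's Euler characteristic formula and Poitou--Tate duality. For these results see \cite[Ch.~VII, VIII]{nsw}, and see \cite[Ch.~5]{nekovar} for duality in terms of compactly supported cochains.

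For general $M$, exactness follows from the Artin--Rees lemma and the surjectivity of the transition maps. By the Mittag-Leffler condition, each cohomology group of $M$ is the inverse limit of those of the $M/\fm^jM$. This gives (2) and the vanishing in (1). Finite generation follows by induction on the dimension of the support of $M$. After dividing by the largest finite submodule, we may choose $a\in\fm$ that is regular on $M$. Then $H^i(M)/a$ embeds in $H^i(M/aM)$, and the topological Nakayama lemma applies. The same argument works for $H^i_v$ and $H^i_c$.

For (3) and (4), choose a stable lattice $M_0\subseteq M$ over the valuation ring of $k$, which is finite over $A/\fx$. The Euler characteristic of $M$ equals that of $M_0/\varpi$, which gives (3). Assertion (4) follows from the perfect pairings for the modules $M_0/\varpi^j$ by passing to the limit and inverting $\varpi$.
\end{proof}

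\end{document}
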